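\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\cR}{\mathcal R}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\px}{\partial_x}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title[Scalar generalized bi-Hamiltonian structures]{An elementary classification of deformations of scalar generalized bi-Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Z.~Wang's classification of deformations of scalar semisimple generalized bi-Hamiltonian structures. Uniqueness follows from one identity and an induction on the order of jets. Existence follows from a Birkhoff factorization of the logarithmic derivative or the Schwarzian derivative, with no obstruction theory.
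\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dubrovin and Zhang \cite{DZ} proposed to study integrable hierarchies by classifying the deformations of bi-Hamiltonian structures of hydrodynamic type. Following the computations of Lorenzoni \cite{L}, it was shown in \cite{LZ05,DLZ} that a deformation of a semisimple structure is determined by its central invariants. That all central invariants occur was proved later, by Liu and Zhang \cite{LZ13} for the dispersionless KdV pencil and by Carlet, Posthuma and Shadrin \cite{CPS1,CPS2} in general. These proofs establish the vanishing of an obstruction group.

Lorenzoni and Wang \cite{LW} enlarged the setting by replacing the two Poisson brackets with two commuting odd flows, and Wang \cite{W} classified the deformations of such pairs in the scalar case. His proof goes through a complex with a parameter, a mapping cone and two nested spectral sequences, and one of its three cases is deduced from the theory of variational bi-Hamiltonian cohomology \cite{LWZ1,LWZ3}. Here we prove all three cases using only the Leibniz rule, the Poincar\'e lemma and Taylor's formula.

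Let $u$ range over an open interval $I$, and let
\[
\hA=C^\infty(I)[[u^{(n+1)},\theta^n\colon n\geq 0]]
\]
be the ring of differential polynomials in an even variable $u$ and an odd variable $\theta=\theta^0$, with $\px u^{(n)}=u^{(n+1)}$ and $\px\theta^n=\theta^{n+1}$. We write $\hA^p_d$ for the elements that have degree $p$ in the odd variables and contain $d$ derivatives in total. We call $p$ the super degree and $d$ simply the degree. A \emph{flow} is a graded derivation $\sum_n \px^n(\xi)\,\partial/\partial u^{(n)}+\px^n(\eta)\,\partial/\partial\theta^n$, and $\Der^p_d$ is the space of flows with $\xi\in\hA^p_d$ and $\eta\in\hA^{p+1}_d$. Brackets are graded commutators. A scalar semisimple generalized bi-Hamiltonian structure is a pair $P_0,P_1\in\Der^1_1$ given by
\begin{equation}\label{pair}
\begin{aligned}
P_0u&=\theta^1+fu_x\theta, & P_0\theta&=f\theta\theta^1,\\
P_1u&=u\theta^1+(1+ug)u_x\theta, & P_1\theta&=(1+ug)\theta\theta^1,
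\end{aligned}
\end{equation}
with $f,g\in C^\infty(I)$. It satisfies $[P_i,P_j]=0$ for $i,j=0,1$. A \emph{deformation} is a pair $\tilde P_i\in P_i+\Der^1_{\geq2}$ with $[\tilde P_i,\tilde P_j]=0$. Two deformations are \emph{equivalent} if they are conjugate by a \emph{generalized Miura-type transformation}, that is, by a substitution $\Phi$ commuting with $\px$ such that $\Phi u-u\in\hA^0_{\geq1}$ and $\Phi\theta-\theta\in\hA^1_{\geq1}$. Put
\[
K(u)=1+u\,(g(u)-f(u)).
\]
The pair \eqref{pair} is of \emph{$D$-type} if $K=\frac12$, of \emph{viscous type} if $K=1$, and of \emph{rigid type} if there is no subinterval of $I$ on which $K$ is a rational constant.

\begin{Th}[{\cite[Theorem 1.1]{W}}]\label{main}
Let $(P_0,P_1)$ be given by \eqref{pair}.
\begin{enumerate}
\item In the rigid case, every deformation is equivalent to $(P_0,P_1)$.
\item In the $D$-type case, the central invariant is a bijection from the set of equivalence classes of deformations to $C^\infty(I)$.
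\item In the viscous case, the same is true of the viscous central invariant.
\end{enumerate}
\end{Th}

The two invariants are recalled in Definition~\ref{inv}. In \cite{W} the rigid type is described by saying that $K$ is non-constant or an irrational constant. For analytic $K$ this is the condition above. For smooth $K$, the word ``non-constant'' has to be read locally, as we have done, because otherwise assertion (1) is false (Remark~\ref{local}). We allow $K$ to pass through rational values, and Remark~\ref{positive} extends (1) to every positive constant other than $1$ and $\frac12$.

The other two theorems of the introduction of \cite{W} follow quickly from the same lemmas.

\begin{Th}[{\cite[Theorem 1.2]{W}}]\label{sym}
For any $K$, a flow in $\Der^0_{\geq2}$ that commutes with both members of a deformation is zero.
\end{Th}

\begin{Th}[{\cite[Theorem 1.3]{W}}]\label{visc}
For every $a\in C^\infty(I)$ there are pairwise commuting conservation laws $u_{t_h}=\px w_h$, $h\in C^\infty(I)$, with $w_h\in h+ah''u_x+\hA^0_{\geq2}$. In particular, $u_t=\px(u^2+2a(u)u_x+\cdots)$ can be completed to an integrable conservation law.
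\end{Th}

The proof of Theorem~\ref{main} has two independent halves. For uniqueness we show that the leading coefficient of an infinitesimal deformation is divisible by $u_x$, and that such a coefficient can be removed. Induction on the order of jets and divisibility by $u_x$ are devices of \cite{LZ05,DLZ}; see also the normal form in \cite{ALM} and the proof of Theorem~\ref{sym} in \cite{W}. The weights that we meet appear in the spectral sequences of \cite{CPS1,W}. What shortens the argument is that the whole induction rests on the single identity \eqref{key}.

For existence we start from the Burgers or KdV pencil and replace its constant central invariant by a function of the pencil parameter $\lambda$. The result still has square zero, but it is no longer linear in $\lambda$. A Birkhoff factorization restores linearity. Factorizing and then comparing the regular and polar sides is the mechanism of the dressing method \cite{ZS}, and our recursive factorization is of the kind used in \cite{CK}. We are not aware of an earlier use of it to realize prescribed central invariants.

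Sect.\,\ref{prelim} fixes coordinates and defines the invariants. Theorem~\ref{main} is proved in Sect.\,\ref{class}. Sect.\,\ref{appl} contains an example and the proofs of Theorems~\ref{sym} and~\ref{visc}, and Sect.\,\ref{concl} closes the paper.

\section{Preliminaries}\label{prelim}

\subsection{Flat coordinates}
Choose $F(u)$ with $dF=f\,du$, and define new coordinates by $dv=e^Fdu$ and $\sigma=e^F\theta$. From now on $u$ is a function of $v$, and a prime means $\partial/\partial v$. Thus $u'=e^{-F}>0$. With $k=Ku'$, the pair \eqref{pair} becomes
\begin{equation}\label{flat}
P_0v=\sigma^1,\qquad P_0\sigma=0,\qquad P_1v=u\sigma^1+kv_x\sigma,\qquad P_1\sigma=k\sigma\sigma^1.
\end{equation}
The change of coordinates preserves both gradations, so it does not affect the notions of deformation and equivalence. For $T\in\Der^0_{\geq1}$, the exponential $e^T$ is a generalized Miura-type transformation. Infinite products $e^{T_1}e^{T_2}\cdots$ with $T_j\in\Der^0_j$, taken in either order, converge degree by degree.

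Let $\hA^{(N)}$ be the subring in which only $v^{(n)}$ and $\sigma^n$ with $n\leq N$ occur. Odd derivatives act from the left. On $\hA^{(N)}$ we have
\begin{equation}\label{top}
\pd{}{v^{(N+1)}}\circ\px=\pd{}{v^{(N)}},\qquad \pd{}{\sigma^{N+1}}\circ\px=\pd{}{\sigma^N}.
\end{equation}
The \emph{length} of a monomial is the number of its factors $v^{(n)}$ with $n\geq1$.

\subsection{Central invariants}
Let $J$ be the ideal spanned by the monomials of positive length. The \emph{symbol} of an element of $\hA^1$ is the series in $C^\infty(I)[[\zeta]]$ obtained by reducing it modulo $J$ and replacing $\sigma^n$ by $\zeta^n$. For a flow $X$ of super degree $1$, let $\pi(X)$ be the symbol of $Xv$. The next lemma is the standard source of Miura invariants, cf.\ \cite{DLZ,LPR}.

\begin{Lem}\label{symbol}
For each generalized Miura-type transformation $\Phi$ there is a series $U=1+O(\zeta)$ such that $\pi(\Phi X\Phi^{-1})=U\pi(X)$ for all $X$.
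\end{Lem}
\begin{proof}
Both $\px$ and $\Phi$ preserve $J$. Modulo $J$, the map $\Phi$ fixes the functions of $v$, and $\px$ multiplies symbols by $\zeta$. Put $X^*=\Phi X\Phi^{-1}$ and take symbols in $\Phi(Xv)=X^*(\Phi v)$. This gives $\beta\,\pi(X)=\alpha\,\pi(X^*)$, where $\beta$ is the symbol of $\Phi\sigma$ and $\alpha=\sum_n\zeta^n\,\partial(\Phi v)/\partial v^{(n)}\bmod J$. Both $\alpha$ and $\beta$ are $1+O(\zeta)$.
\end{proof}

Hence the series $\Lambda=\pi(\tilde P_1)/\pi(\tilde P_0)=u+O(\zeta)$ depends only on the equivalence class of a deformation.

\begin{Def}\label{inv}
Let $K=1/m$ with $m\in\{1,2\}$. The coefficient $c$ of $\zeta^m$ in $\Lambda$ is the \emph{central invariant} of the deformation. For $m=1$ it is called \emph{viscous}.
\end{Def}

If $\tilde P_0=P_0$, then $c$ is just the coefficient of the monomial $\sigma^{m+1}$ in $\tilde P_1v$. The customary normalizations differ from ours by fixed nowhere vanishing factors: they are $c/(3u'^2)$ for $m=2$ and $c/2$ for $m=1$.

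\section{Classification of deformations}\label{class}

\subsection{The Darboux theorem}
We begin with the scalar case of the Darboux theorem of \cite{W}, which extends that of Getzler \cite{G}.

\begin{Lem}\label{darboux}
Let $X\in\Der^p_d$ with $p\in\{0,1\}$ and $d\geq2$. If $[P_0,X]=0$, then $X=[P_0,Y]$ for some $Y\in\Der^{p-1}_{d-1}$.
\end{Lem}
\begin{proof}
The operator $P_0=\sum_n\sigma^{n+1}\partial/\partial v^{(n)}$ is the de Rham differential in the variables $v,v_x,\dots$, with $\sigma$ as a parameter. By the Poincar\'e lemma, its closed elements of degree $d$ are exact. The hypothesis says that $P_0(X\sigma)=0$ and $P_0(Xv)=(-1)^p\px(X\sigma)$. So we can write first $X\sigma=P_0\gamma$ and then $Xv-(-1)^p\px\gamma=P_0\chi$. Take $Yv=\chi$ and $Y\sigma=\gamma$.
\end{proof}

\begin{Cor}\label{normal}
Every deformation is equivalent to one with $\tilde P_0=P_0$.
\end{Cor}
\begin{proof}
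The lowest homogeneous part of $\tilde P_0-P_0$ commutes with $P_0$, so it equals $[P_0,Y]$ for some $Y$. Conjugation by $e^Y$ removes it. Repeat in each degree.
\end{proof}

\subsection{Uniqueness}
In this subsection $K$ is arbitrary unless stated otherwise. Consider the odd derivation
\[
\nabla=P_1-uP_0-k\sigma\px .
\]
It kills $v$ and $\sigma$, and for $n\geq1$
\[
\nabla v^{(n)}=\px^n(u\sigma^1+kv_x\sigma)-u\sigma^{n+1}-kv^{(n+1)}\sigma,\qquad
\nabla\sigma^n=\px^n(k\sigma\sigma^1)-k\sigma\sigma^{n+1}.
\]
The variables of order $n+1$ cancel, so $\nabla$ preserves every $\hA^{(N)}$. The Leibniz rule gives
\begin{align}
\pd{(\nabla v^{(n)})}{\sigma^n}&=(nu'+k)v_x &&(n\geq1),\label{n1}\\
\pd{(\nabla\sigma^n)}{\sigma^n}&=-(n-1)k\sigma^1-nk'v_x\sigma &&(n\geq2),\label{n2}\\
\pd{(\nabla v^{(n)})}{\sigma^1}&=(u'+nk)v^{(n)}+\text{terms of length}\geq2 &&(n\geq2).\label{n3}
\end{align}

For $w\in\hA^0$, let $Y_w$ be the flow with $Y_wv=\px w$ and $Y_w\sigma=P_0w$. It commutes with $P_0$. Therefore $[P_1,Y_w]$ commutes with both $P_0$ and $P_1$.

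\begin{Lem}\label{cob}
We have
\begin{equation}\label{cobf}
[P_1,Y_w]v=\px\nabla w+(k-u')(w_x\sigma^1-v_xP_0w).
\end{equation}
If $w\in\hA^{(N-1)}$ with $N\geq2$, this lies in $\hA^{(N)}$, and its coefficient of $\sigma^N$ is $Nu'v_x\,\partial w/\partial v^{(N-1)}$.
\end{Lem}
\begin{proof}
Formula \eqref{cobf} is the difference of
\begin{align*}
P_1Y_wv&=\px(\nabla w+uP_0w+kw_x\sigma),\\
Y_wP_1v&=u'w_x\sigma^1+u\px P_0w+\px(kw_x)\sigma+kv_xP_0w.
\end{align*}
By \eqref{top} and \eqref{n1}, the two terms of \eqref{cobf} contribute $(N-1)u'+k$ and $u'-k$ times $v_x\,\partial w/\partial v^{(N-1)}$ to the coefficient of $\sigma^N$.
\end{proof}

\begin{Lem}\label{keylem}
Let $X\in\Der^1_d$, $d\geq2$, commute with $P_0$ and $P_1$, and suppose that $\xi=Xv$ lies in $\hA^{(N)}$. If $N=1$, then $X=0$. If $N\geq2$, then $\varphi=\partial\xi/\partial\sigma^N$ lies in $\hA^{(N-1)}$ and
\begin{equation}\label{key}
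Nu'v_x\pd{\xi}{v^{(N)}}=\nabla\varphi+\big((N-1)k-u'\big)\sigma^1\varphi+(N-1)k'v_x\sigma\varphi .
\end{equation}
\end{Lem}
\begin{proof}
Put $\eta=X\sigma$. The equation $[P_0,X]v=0$ reads $P_0\xi+\px\eta=0$. By \eqref{top} it forces $\eta\in\hA^{(N)}$, and its derivatives with respect to $v^{(N+1)}$ and $\sigma^{N+1}$ are
\begin{equation}\label{eta}
\pd{\eta}{v^{(N)}}=0,\qquad \pd{\eta}{\sigma^N}=-\pd{\xi}{v^{(N)}}.
\end{equation}
An element of $\hA^{(1)}$ that is free of $v_x$ has degree at most $1$. So for $N=1$ these equations give $\eta=0$ and then $\xi=0$.

Let $N\geq2$. Differentiating the second equation of \eqref{eta} by $\sigma^N$ gives $\partial\varphi/\partial v^{(N)}=0$, so $\varphi\in\hA^{(N-1)}$. By \eqref{flat}, the equation $[P_1,X]v-u[P_0,X]v=0$ reads
\begin{equation}\label{cocycle}
\nabla\xi-(u'\sigma^1+k'v_x\sigma)\xi+kv_x\eta=0.
\end{equation}
Apply $\partial/\partial\sigma^N$. By \eqref{n1} and \eqref{n2}, the first term gives
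\[
-\nabla\varphi+(Nu'+k)v_x\pd{\xi}{v^{(N)}}-\big((N-1)k\sigma^1+Nk'v_x\sigma\big)\varphi .
\]
The second term gives $(u'\sigma^1+k'v_x\sigma)\varphi$, and by \eqref{eta} the third gives $-kv_x\,\partial\xi/\partial v^{(N)}$. Their sum is \eqref{key}.
\end{proof}

\begin{Prop}\label{exact}
Let $(P_0,P_1)$ be of rigid type, or let $K=1/m$ with $m\in\{1,2\}$. Let $X\in\Der^1_d$, $d\geq2$, commute with $P_0$ and $P_1$. In the case $K=1/m$, $d=m+1$, assume also that $\sigma^d$ does not occur in $Xv$. Then $X=[P_1,Y_w]$ for some $w\in\hA^0_{d-2}$.
\end{Prop}
\begin{proof}
We have $\xi=Xv\in\hA^{(d)}$. We show that if $\xi\in\hA^{(N)}$ with $2\leq N\leq d$, then subtracting some $[P_1,Y_w]$ brings $\xi$ into $\hA^{(N-1)}$. This suffices, since at $N=1$ Lemma~\ref{keylem} gives $X=0$.

We claim that $v_x$ divides $\varphi=\partial\xi/\partial\sigma^N\in\hA^0_{d-N}$. If not, let $\varphi_\ell\neq0$ be the part of $\varphi|_{v_x=0}$ of smallest length $\ell$. In \eqref{key}, take the coefficient of $\sigma^1$, set $v_x=0$ and keep the terms of length $\ell$. Since $\nabla v=0$ and $v_x$ divides $\nabla v_x$, formula \eqref{n3} shows that $\nabla\varphi$ contributes $(\ell u'+(d-N)k)\varphi_\ell$. Adding $((N-1)k-u')\varphi_\ell$ and dividing by $u'$, we obtain
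\begin{equation}\label{weight}
\big(\ell-1+(d-1)K\big)\varphi_\ell=0 .
\end{equation}
In the rigid case the first factor is non-zero on a dense subset of $I$, so $\varphi_\ell=0$ by continuity. For $K=1/m$ the factor vanishes only if $\ell=0$ and $d=m+1$. But $\ell=0$ means that $N=d$ and that $\varphi_\ell$ is the coefficient of $\sigma^d$, which is then zero by hypothesis. Both cases are contradictory, and the claim follows.

Since $\varphi\in\hA^{(N-1)}$ is divisible by $v_x$, integration of a polynomial in $v^{(N-1)}$ yields $w\in\hA^0_{d-2}\cap\hA^{(N-1)}$ with $Nu'v_x\,\partial w/\partial v^{(N-1)}=\varphi$. Replace $X$ by $X-[P_1,Y_w]$. By Lemma~\ref{cob} we still have $\xi\in\hA^{(N)}$, and now $\varphi=0$. Then \eqref{key} gives $\partial\xi/\partial v^{(N)}=0$, so $\xi\in\hA^{(N-1)}$.
\end{proof}

\begin{Cor}\label{unique}
In the rigid case any two deformations are equivalent. In the $D$-type and viscous cases, any two deformations with the same central invariant are equivalent.
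\end{Cor}
\begin{proof}
By Corollary~\ref{normal} we may take them to be $(P_0,\tilde P_1)$ and $(P_0,\tilde P_1^*)$. Let $X\in\Der^1_d$ be the lowest homogeneous part of $\tilde P_1-\tilde P_1^*$. The lowest terms of
\[
[P_0,\tilde P_1-\tilde P_1^*]=0,\qquad [\tilde P_1+\tilde P_1^*,\tilde P_1-\tilde P_1^*]=0
\]
show that $X$ commutes with $P_0$ and $P_1$. If $K=1/m$ and $d=m+1$, the coefficient of $\sigma^d$ in $Xv$ is the difference of the central invariants, which is zero. Hence $X=[P_1,Y_w]$ by Proposition~\ref{exact}. Conjugation by $e^{Y_w}$ fixes $P_0$, preserves the central invariant, and makes $\tilde P_1$ agree with $\tilde P_1^*$ through degree $d$. Repeat in each degree.
\end{proof}

\subsection{Existence}

\begin{Prop}\label{exist}
Let $K=1/m$ with $m\in\{1,2\}$. For every $c\in C^\infty(I)$ there is a deformation $(P_0,P_1+Z)$ with central invariant $c$.
\end{Prop}
\begin{proof}
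Let $\lambda\in I$ be a parameter, killed by $\px$ and by all flows. Put $z=u-\lambda$ and $P_\lambda=P_1-\lambda P_0$, so that
\[
P_\lambda v=z\sigma^1+Kz_x\sigma,\qquad P_\lambda\sigma=Kz'\sigma\sigma^1 .
\]
We allow the coefficients of differential polynomials to lie in $\cR=\cR_+[z^{-1}]$, where $\cR_+=C^\infty(I\times I)$ consists of the smooth functions of $(u,\lambda)$. The symbol $C^\infty(I)$ still denotes the functions of $u$ alone. Taylor's formula in $\lambda$ at $\lambda=u$ gives
\begin{equation}\label{split}
\cR=\cR_+\oplus\cR_-,\qquad \cR_-=z^{-1}C^\infty(I)[z^{-1}].
\end{equation}
Each summand is closed under products and under $\partial/\partial v$.

\smallskip
\emph{Step 1: standard coordinates.} The function $E=\int_0^1e^{F(\lambda+t^mz)}\,dt\in\cR_+$ is positive and equals $e^{F(u)}$ at $\lambda=u$. Integration by parts in $t$ gives
\[
zE'+Kz'E=K.
\]
Put $r=zE^m$, $\omega=\sigma/E$ and $\omega^n=\px^n\omega$. The last equation gives $r'=E^{m-1}>0$, so $(r,\omega)$ can be used as coordinates over $\cR_+$. It also gives
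\begin{align*}
P_\lambda r&=E^{m-1}\big(zE\omega^1+(zE'+Kz'E)v_x\omega\big)=r\omega^1+Kr_x\omega,\\
P_\lambda\omega&=E^{-2}(zE'+Kz'E)\sigma\sigma^1=K\omega\omega^1 .
\end{align*}

\emph{Step 2: a singular transformation with a regular result.} Put $y=r_x/r$, and let
\[
S=y\quad(m=1),\qquad S=y_x-\tfrac14y^2\quad(m=2).
\]
These are the logarithmic derivative of $r$ and twice the Schwarzian derivative of $\int\sqrt r\,dx$. Their coefficients lie in $\cR$. From $P_\lambda y=\omega^2+K\px(y\omega)$ we get, in both cases, the classical transformation law
\[
P_\lambda S=S\omega^1+KS_x\omega+\omega^{m+1}.
\]
Put $b=c(\lambda)e^{mF(\lambda)}$. Let $\Phi$ be the generalized Miura-type transformation over $\cR$ that fixes $\lambda$ and satisfies
\[
\Phi r=r+bS,\qquad \Phi\omega=\omega .
\]
Then $P_\lambda\Phi r=\Phi(r\omega^1+Kr_x\omega+b\,\omega^{m+1})$, so the flow $Q=\Phi^{-1}P_\lambda\Phi$ is given by
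\[
Qr=r\omega^1+Kr_x\omega+b\,\omega^{m+1},\qquad Q\omega=K\omega\omega^1 .
\]
Thus $Q$ has coefficients in $\cR_+$. Moreover $Qv=P_\lambda v+bE^{1-m}\omega^{m+1}$, whence
\begin{equation}\label{symQ}
\pi(Q)=z\zeta+bE^{-m}\zeta^{m+1}.
\end{equation}

\emph{Step 3: factorization.} We return to the coordinates $(v,\sigma)$ and set $\Psi_1=\Phi$. Suppose that $\Psi_jv-v$ and $\Psi_j\sigma-\sigma$ have degree at least $j$. Their parts of degree $j$ are the values on $v$ and $\sigma$ of a flow, which \eqref{split} splits as $T_j^-+T_j^+$. Then $\Psi_{j+1}=e^{-T_j^-}\Psi_je^{-T_j^+}$ has the same property with $j+1$ in place of $j$. In the limit,
\[
\Phi=\Phi_-\Phi_+,\qquad \Phi_-=e^{T_1^-}e^{T_2^-}\cdots,\qquad \Phi_+=\cdots e^{T_2^+}e^{T_1^+}.
\]
We may therefore define a flow $Z$, of degree at least $2$, by
\begin{equation}\label{dress}
P_\lambda+Z=\Phi_-^{-1}P_\lambda\Phi_-=\Phi_+Q\Phi_+^{-1}.
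\end{equation}

The last expression shows that $Z$ has coefficients in $\cR_+$. The middle one shows that $Z$ is a sum of iterated commutators of $P_\lambda$ with one or more of the $T_j^-$. Since the coefficients of $P_\lambda$ lie in $C^\infty(I)+zC^\infty(I)$, those of $Z$ lie in $C^\infty(I)\oplus\cR_-$. By \eqref{split} they lie in $C^\infty(I)$, so \emph{$Z$ does not depend on $\lambda$}.

The flow $P_1+Z-\lambda P_0$ is conjugate to $P_\lambda$, so its square is zero. Comparing powers of $\lambda$ shows that $(P_0,P_1+Z)$ is a deformation. Finally, the proof of Lemma~\ref{symbol} applies over $\cR_+$ and gives $\pi(P_\lambda+Z)=U\pi(Q)$ with $U=1+O(\zeta)$. Setting $\lambda=u$ and using \eqref{symQ}, we find $\pi(Z)=c(u)\zeta^{m+1}+O(\zeta^{m+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion (1) is contained in Corollary~\ref{unique}. In cases (2) and (3), the central invariant is well defined on equivalence classes by Lemma~\ref{symbol}, injective by Corollary~\ref{unique}, and surjective by Proposition~\ref{exist}.
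\end{proof}

\begin{Rem}\label{local}
Let $K$ be non-constant on $I$ but equal to $1$ or $\frac12$ on an open subinterval $I'$. Apply Proposition~\ref{exist} on $I'$ to a compactly supported $c\neq0$. The splitting \eqref{split} is compatible with restriction to subintervals, so $Z=0$ on every open interval where $c=0$. Hence $Z$ extends by zero to a deformation on $I$. This deformation has $\Lambda\neq u$, so it is non-trivial. This is why the rigid type must be defined by a local condition.
\end{Rem}

\begin{Rem}\label{positive}
Assertion (1) holds as soon as there is no subinterval on which $K$ is a constant from $\{1,\frac12\}\cup\mathbb Q_{\leq0}$. Under this hypothesis \eqref{weight} still gives $\varphi_\ell=0$, except possibly when $\ell=0$ and $N=d\geq4$. In that case reduce \eqref{cocycle} modulo $J$, which $\nabla$ preserves. The coefficient of $\sigma^2\sigma^{d-1}$ is $\frac12d(d-3)k\varphi$. So $K\varphi=0$, and \eqref{weight} then gives $\varphi=0$.
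\end{Rem}

\section{Examples and applications}\label{appl}

\subsection{The viscous pencil}
Take $f=g=0$. Then we may choose $v=u$ and $\sigma=\theta$, and we have $K=E=1$ and $\Phi u=u+c(\lambda)u_x/z$. The first polar term is given by $T_1^-u=c(u)u_x/z$ and $T_1^-\theta=0$. So the part $Z_2=[P_\lambda,T_1^-]$ of $Z$ of degree $2$ satisfies
\begin{equation}\label{Z2}
Z_2u=\px\Big(\frac{c(u)}{z}\px(z\theta)\Big)-\px\Big(\frac{c(u)u_x}{z}\theta\Big)=\px\big(c(u)\theta^1\big).
\end{equation}
As predicted, the pole cancels and $\lambda$ disappears.

\subsection{Symmetries and integrable conservation laws}

\begin{proof}[Proof of Theorem~\ref{sym}]
Suppose the flow is non-zero, and let $Y\in\Der^0_d$, $d\geq2$, be its lowest homogeneous part. Then $Y$ commutes with $P_0$ and $P_1$. By Lemma~\ref{darboux}, $Y=[P_0,W]$ with $W\in\Der^{-1}_{d-1}$. This means that $Y=Y_w$ for $w=W\sigma\in\hA^0_{d-1}$. Let $v^{(N-1)}$ be the highest derivative occurring in $w$, so that $N\geq2$. Lemma~\ref{cob} gives $[P_1,Y]\neq0$, a contradiction.
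\end{proof}

\begin{proof}[Proof of Theorem~\ref{visc}]
Take $f=g=0$, and let $(P_0,\tilde P_1)$ be the deformation constructed above for $c=2a$. For $h\in C^\infty(I)$, formula \eqref{cobf} gives $[P_1,Y_h]u=0$, so $[P_1,Y_h]=0$ by Lemma~\ref{keylem}. Thus $[\tilde P_1,Y_h]$ has degree at least $3$.

Suppose that the lowest part of $[\tilde P_1,Y_w]$ has degree $d\geq3$. That part commutes with $P_0$ and $P_1$, so by Proposition~\ref{exact} we can cancel it by adding to $w$ an element of $\hA^0_{d-2}$. Starting from $w=h$, we obtain $w_h=h+\beta(u)u_x+\cdots$ such that $Y_{w_h}$ commutes with $P_0$ and $\tilde P_1$. The commutator of two such flows is a symmetry of degree at least $2$, so it vanishes by Theorem~\ref{sym}.

It remains to find $\beta$ from the equation $[P_1,Y_{\beta u_x}]u+[Z_2,Y_h]u=0$. By Lemma~\ref{cob}, the coefficient of $\theta^2$ in the first term is $2\beta u_x$. By \eqref{Z2}, the second term is
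\[
\px\Big(h'\px(c\theta^1)-c'h'u_x\theta^1-c\,\px(h'\theta^1)\Big)=-\px(ch''u_x\theta^1),
\]
whose coefficient of $\theta^2$ is $-ch''u_x$. Hence $\beta=\frac12ch''=ah''$.
\end{proof}

\section{Conclusion}\label{concl}

The two halves of the proof single out the values $K=1$ and $K=\frac12$ in different ways. In the uniqueness half, they are the positive values at which the coefficient of $\sigma^d$ can survive both \eqref{weight} and the test of Remark~\ref{positive}. In the existence half, they correspond to the logarithmic derivative and the Schwarzian derivative. Formula \eqref{dress} computes the deformation to any order by differentiation and extraction of polar parts.

Our argument does not compute the higher cohomology groups studied in \cite{W}, since the classification does not need them. It also leaves aside the constants $K\in\mathbb Q_{\leq0}$, which are outside the scope of Theorem~\ref{main}. It would be interesting to know whether a factorization at each of the points $\lambda=u^i$ gives a comparable existence proof for structures with several components.

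\end{document}
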